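\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Bx}{\overline{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Counting unlabeled $k$-trees by removing leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the formula of Gainer-Dewar and Gessel for unlabeled $k$-trees by a single inclusion-exclusion on leaves, in which everything cancels except the complete graphs on $k$ and $k+1$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge1$. To \emph{attach} a vertex to a $k$-clique of a graph is to add a new vertex whose neighbors are the vertices of that clique. The \emph{$k$-trees} are the graphs that can be built from the complete graph $K_k$ by attaching vertices one at a time. For $k=1$ they are the trees.

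Labeled $k$-trees were counted by Beineke and Pippert \cite{bp}; see also Moon \cite{moon}. In the unlabeled case, the classical formula for $k=1$ is due to Otter \cite{otter}, and the case $k=2$ was treated by Harary and Palmer \cite{hp} and by Fowler, Gessel, Labelle, and Leroux \cite{fgll}. The first solution for all $k$ was given by Gainer-Dewar \cite{gainer}. Gainer-Dewar and Gessel \cite[Theorem 7]{gg} then found a simpler system of equations for the generating function, which is Theorem \ref{t-main} below.

Their proof colors the vertices of a $k$-tree and encodes the result as an ordinary tree with two kinds of vertices. A dissymmetry theorem, based on the center of this tree, reduces the problem to three rooted problems. These are solved by decomposing rooted trees, counting those fixed by each permutation of the colors, and passing to orbits.

The proof given here uses no coloring, auxiliary tree, dissymmetry theorem, or decomposition at a root. We take the functional equations as the \emph{definition} of some power series, and we use these series to weight $k$-trees with a marked automorphism. We then evaluate one signed sum, over such $k$-trees with a marked set of leaves, in two ways. If we first sum over the ways of attaching the marked leaves, the weights cancel and we are left with the generating function for unlabeled $k$-trees. If we first sum over the ways of marking leaves, every $k$-tree with at least $k+2$ vertices cancels, and $K_k$ and $K_{k+1}$ give the formula. The only facts needed about $k$-trees are the elementary ones in Lemma \ref{l-leaves}.

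Inclusion-exclusion on leaves is an old method for labeled trees (see \cite{moon}). The idea of sieving on the cycles of an automorphism comes from Robinson's enumeration of unlabeled acyclic digraphs \cite{robinson}, where sources play the role of leaves. For $k=1$, our Lemma \ref{l-cancel} is a relative of the known fact that the virtual species $XE(-X)$ is the compositional inverse of the species of rooted trees, which Gessel and Li \cite[section 3]{gl} use in counting graphs without endpoints. Recently Sun \cite{sun} gave a dynamic program for unlabeled chordal graphs that also deletes simplicial vertices in the presence of an automorphism, though by successive layers. What we add is a weighting that makes the sieve work for $k$-trees.

The proof is complete at the end of section \ref{s-count}. In section \ref{s-rooted} we show that the same argument also recovers the combinatorial meanings that the auxiliary series have in \cite{gg}.

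\section{Enumerative lemmas}

We use two standard tools. The first is a form of Burnside's lemma. Until section \ref{s-rooted} we need it only when $\pi$ is the identity.

\begin{lemma}
\label{l-burnside}
Let a finite group $\Gamma$ act on a finite set $Y$, and let $\pi$ be a permutation of $Y$ that commutes with the action. Then the number of orbits of $\Gamma$ preserved by $\pi$ is $1/|\Gamma|$ times the number of pairs $(y,\sigma)\in Y\times\Gamma$ with $\sigma\pi y=y$.
\end{lemma}

\begin{proof}
If the orbit $O$ is preserved by $\pi$ then each $y\in O$ occurs in $|\Gamma|/|O|$ pairs, and otherwise it occurs in none.
\end{proof}

The second is the exponential formula \cite[section 5.1]{stanley}. We write $[s]$ for $\{1,\dots,s\}$.

\begin{lemma}
\label{l-exp}
Let $a_1,a_2,\dots$ be formal power series in $x$, with $a_d$ divisible by $x^d$. Then
\[
\sum_{s\ge0}\frac1{s!}\sum_{P}\prod_{b\in P}a_{|b|}=\exp\biggl(\sum_{d\ge1}\frac{a_d}{d!}\biggr),
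\]
where $P$ runs over the set partitions of $[s]$ and $b$ over the blocks of $P$.
\end{lemma}

If $\lambda$ is a partition of $m$ with $l_i$ parts equal to $i$, we put $z_\lambda=\prod_i i^{l_i}l_i!$, so that $m!/z_\lambda$ permutations of an $m$-set have cycle type $\lambda$. The $i$th powers of these permutations have a common cycle type, denoted $\lambda^i$. A product over $i\in\lambda$ has one factor for each part of $\lambda$, repeated parts included.

\section{Leaves}

As in \cite{gainer,gg}, the $k$-cliques of a $k$-tree are its \emph{fronts} and the $(k+1)$-cliques are its \emph{hedra}. A \emph{leaf} is a vertex of degree $k$. A set $S$ of vertices of a $k$-tree $G$ is \emph{removable} if $G-S$ is a $k$-tree and the neighborhood of each vertex of $S$ is a front of $G-S$. Thus attaching a set of new vertices to fronts of a $k$-tree, with repetition of fronts allowed, gives a $k$-tree in which the new vertices form a removable set.

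In $K_k$ only the empty set is removable, and in $K_{k+1}$ the removable sets are those with at most one element. The other $k$-trees are covered by the following familiar facts (cf.\ \cite{rose}).

\begin{lemma}
\label{l-leaves}
A $k$-tree with at least $k+2$ vertices has at least two leaves, and no two of its leaves are adjacent. Its removable sets are precisely its sets of leaves.
\end{lemma}

\begin{proof}
A $k$-tree $G$ with more than $k$ vertices is built up from $K_{k+1}$, so all its degrees are at least $k$. Let $v$ be a leaf of $G$. The first $k+1$ vertices of the construction may be taken in any order, so we may assume that $v$ is not in the initial $K_k$. Then $v$ receives all its neighbors when it is attached, so it may as well be attached last. Hence $\{v\}$ is removable.

If $G$ has at least $k+2$ vertices then all degrees in $G-v$ are still at least $k$, so no neighbor of $v$ is a leaf of $G$. Deleting one leaf therefore does not change the neighborhoods of the others, and any set of leaves can be removed one at a time. Conversely, the elements of a removable set have degree $k$. Finally, a $k$-tree with $k+2$ vertices has two leaves, and each further attachment creates one leaf and destroys at most one, since a front contains at most one leaf.
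\end{proof}

\section{A cancellation lemma}

For partitions $\mu$ of $k$, we define power series $\Bx_\mu$ and $C_\mu$ in $x$ by
\begin{align}
\Bx_\mu&=x\prod_{i\in\mu}C_{\mu^i}(x^i),\label{e-Bmu}\\
C_\mu&=\exp\biggl(\sum_{m\ge1}\frac{\Bx_{\mu^m}(x^m)}{m}\biggr).\label{e-Cmu}
\end{align}
These equations have a unique solution, because they give each $C_\mu$ the constant term $1$ and express its coefficient of $x^n$ in terms of coefficients of lower degree.

A \emph{symmetry} is a pair $(G,g)$, where $G$ is a $k$-tree and $g$ is an automorphism of $G$. We write $n(G)$ for the number of vertices of $G$ minus $k$. The automorphism $g$ permutes the fronts of $G$. If a front $F$ lies in a cycle of length $p$, then $g^p$ permutes the vertices of $F$, with a cycle type $\mu$ that is the same for all fronts in the cycle. We give this cycle of fronts the weight $C_\mu(x^p)$, and we set
\[
w(G,g)=x^{n(G)}\prod_{\text{cycles of fronts}}C_\mu(x^p).
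\]

An \emph{extension} of $(G,g)$ by a set $S$ of new vertices is a symmetry $(G',g')$ such that $S$ is removable in $G'$, $G'-S=G$, and $g'$ agrees with $g$ on $G$. We write $c(S)$ for the number of cycles of $g'$ on $S$.

\begin{lemma}
\label{l-cancel}
For every symmetry $(G,g)$,
\[
\sum_{s\ge0}\frac1{s!}\sum_{(G',g')}(-1)^{c(S)}\,w(G',g')=x^{n(G)},
\]
where the inner sum is over the extensions of $(G,g)$ by a fixed set $S$ of size $s$.
\end{lemma}

\begin{proof}
To give an extension is to give a permutation $\sigma$ of $S$ and, for each $v\in S$, a front $f(v)$ of $G$ to which $v$ is attached, subject to $f(\sigma v)=g f(v)$. These choices are made independently on the cycles of $\sigma$. No two vertices of $S$ are adjacent, so each new front contains exactly one of them. Thus each cycle of $\sigma$ multiplies the weight by its own factor, which we now compute.

Let $v$ lie in a cycle of $\sigma$ of length $d$, and let $F=f(v)$. Then $g^dF=F$. Let $\nu$ be the cycle type of $g^d$ on $F$. The fronts containing $v$ are the sets $F_u=(F\setminus\{u\})\cup\{v\}$ for $u\in F$. The powers of $g'$ that fix $v$ are the powers of $(g')^d$, and $(g')^d$ takes $F_u$ to $F_{g^du}$. So the cycles of fronts created by our cycle of $\sigma$ correspond to the cycles of $g^d$ on $F$: if $u$ lies in a cycle of length $i$, then $F_u$ lies in a cycle of length $di$. Since $(g')^{di}$ fixes both $u$ and $v$, it has the same cycle type on $F_u$ as on $F$, namely $\nu^i$. The factor is therefore
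\begin{equation}
\label{e-factor}
x^d\prod_{i\in\nu}C_{\nu^i}(x^{di})=\Bx_\nu(x^d).
\end{equation}

There are $(d-1)!$ cycles on a given $d$-set. For each of them $f$ is determined by its value at one chosen point, which may be any front $F$ fixed by $g^d$. By Lemma \ref{l-exp}, the sum in the lemma is
\begin{equation}
\label{e-exp}
w(G,g)\exp\biggl(-\sum_{d\ge1}\frac1d\sum_{F:\,g^dF=F}\Bx_\nu(x^d)\biggr),
\end{equation}
where $\nu$ again denotes the cycle type of $g^d$ on $F$. Now take a cycle of fronts of $G$, with length $p$ and weight $C_\mu(x^p)$. Its $p$ fronts appear in \eqref{e-exp} exactly when $d=pm$ for some $m\ge1$, and then $\nu=\mu^m$. By \eqref{e-Cmu}, they contribute
\[
-\sum_{m\ge1}\frac{p}{pm}\,\Bx_{\mu^m}(x^{pm})=-\log C_\mu(x^p)
\]
to the exponent. So the exponential cancels every factor of $w(G,g)$ other than $x^{n(G)}$.
\end{proof}

\section{Counting unlabeled $k$-trees}
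\label{s-count}

If $\lambda$ is a partition of $k+1$ that has a part $1$, we write $C_\lambda$ for $C_\mu$, where $\mu$ is $\lambda$ with one such part deleted. This applies in particular to $\lambda^i$ whenever $i$ is a part of $\lambda$.

\begin{theorem}[Gainer-Dewar and Gessel]
\label{t-main}
Let $U$ be the power series in which the coefficient of $x^n$ is the number of unlabeled $k$-trees with $n+k$ vertices. Then
\[
U=B+C-E,
\]
where
\[
B=\sum_{\lambda\vdash k+1}\frac{B_\lambda}{z_\lambda},\qquad
C=\sum_{\mu\vdash k}\frac{C_\mu}{z_\mu},\qquad
E=\sum_{\mu\vdash k}\frac{\Bx_\mu C_\mu}{z_\mu},\qquad
B_\lambda=x\prod_{i\in\lambda}C_{\lambda^i}(x^i),
\]
and $\Bx_\mu$ and $C_\mu$ are given by \eqref{e-Bmu} and \eqref{e-Cmu}.
\end{theorem}

\begin{proof}
We evaluate in two ways the sum
\begin{equation}
\label{e-Z}
Z=\sum_{N\ge k}\frac1{N!}\sum_{(G',g',S)}(-1)^{c(S)}\,w(G',g'),
\end{equation}
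where $(G',g')$ is a symmetry on the vertex set $[N]$ and $S$ is a removable set with $g'S=S$. The weight is divisible by $x^{N-k}$, so the terms may be rearranged freely.

First we group the terms by the symmetry $(G,g)$ that remains when $S$ is deleted. If $|S|=s$ and $N=M+s$, then the $\binom Ns$ choices of $S$ contribute equally, and $\binom Ns/N!=1/(M!\,s!)$. Summing over $s$ by Lemma \ref{l-cancel} gives
\[
Z=\sum_{M\ge k}\frac1{M!}\sum_{(G,g)\text{ on }[M]}x^{M-k}.
\]
By Lemma \ref{l-burnside}, for $\Sym_M$ acting on the $k$-trees with vertex set $[M]$, this is $U$.

Next we group the terms by $(G',g')$. Suppose that $N\ge k+2$. By Lemma \ref{l-leaves}, $g'$ has $r\ge1$ cycles on the leaves of $G'$, and $S$ may be any union of these cycles. The signs add up to $(1-1)^r=0$. Only three kinds of terms are left.

(i) $G'=K_k$ and $S=\varnothing$. There is just one front, so if $g'$ has cycle type $\mu$ the weight is $C_\mu$. These terms contribute $C$.

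(ii) $G'=K_{k+1}$ and $S=\varnothing$. Let $g'$ have cycle type $\lambda$. The fronts are the complements of single vertices, so a cycle of $i$ vertices gives a cycle of $i$ fronts, whose weight is $C_{\lambda^i}(x^i)$. Thus $w(G',g')=B_\lambda$, and these terms contribute $B$.

(iii) $G'=K_{k+1}$ and $S$ consists of one fixed point of $g'$. If $g'$ has cycle type $\mu$ on the other $k$ vertices, the weight is $C_\mu\Bx_\mu$, by (i) and \eqref{e-factor} with $d=1$. For each $\mu$ there are $(k+1)\,k!/z_\mu$ such terms, all with sign $-1$, so together they contribute $-E$.

Hence $U=Z=B+C-E$.
\end{proof}

\section{Counting rooted $k$-trees}
\label{s-rooted}

In \cite{gg} the auxiliary series are introduced as generating functions for rooted objects. We did not need these interpretations, but they follow from the same sum if we forbid the removal of the root.

Let $R$ be a set of size $k$ or $k+1$. A $k$-tree \emph{pinned at $R$} is a $k$-tree $G$ having $R$ as a clique, considered up to isomorphisms that fix $R$ pointwise. We count it by $x^{n(G)}$. Permutations of $R$ act on pinned $k$-trees by relabeling. A proper $(k+1)$-coloring of a $k$-tree is determined by its restriction to $R$, so these are the rooted colored $k$-trees of \cite{gg}.

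\begin{proposition}
Let $\pi$ be a permutation of $R$. The generating function for $k$-trees pinned at $R$ and fixed by $\pi$ is $C_\mu$ if $\pi$ has cycle type $\mu\vdash k$, and is $B_\lambda$ if $\pi$ has cycle type $\lambda\vdash k+1$. In the second case, if $\pi$ preserves a $k$-subset $F_0$ of $R$ and has cycle type $\mu$ on it, then those in which $R$ is the only hedron containing $F_0$ have generating function $\Bx_\mu$.
\end{proposition}

\begin{proof}
In \eqref{e-Z} let $N\ge0$, let $G'$ be a $k$-tree on the disjoint union $R\cup[N]$ in which $R$ is a clique, let $g'$ agree with $\pi$ on $R$, and require $S\subseteq[N]$. By Lemmas \ref{l-cancel} and \ref{l-burnside}, the first evaluation gives the generating function for pinned $k$-trees fixed by $\pi$. In the second evaluation, if $N\ge1$ then $S$ may be any union of cycles of leaves outside $R$, and there is at least one such leaf. This is clear if $G'=K_{k+1}$, and otherwise it follows from Lemma \ref{l-leaves}, since the clique $R$ contains at most one leaf. So only the term $N=0$ survives, and it is $w(R,\pi)$, which is $C_\mu$ or $B_\lambda$ by (i) and (ii) above.

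For the last assertion, admit only $k$-trees in which $F_0$ lies in no hedron but $R$, and omit from $w$ the factor $C_\mu$ that comes from $F_0$. Removing leaves outside $R$ preserves this condition, and vertices may be attached to all fronts except $F_0$. So $F_0$ drops out of both factors of \eqref{e-exp}, and Lemma \ref{l-cancel} still holds. The surviving term is $w(R,\pi)/C_\mu$, which is $\Bx_\mu$ by (iii).
\end{proof}

Averaging over $\pi$, we see from Burnside's lemma that $C$ and $B$ count unlabeled $k$-trees rooted at a front and at a hedron, respectively. Averaging $B_\lambda=\Bx_\mu C_\mu$ over the permutations of $R$ that preserve $F_0$ shows that $E$ counts those rooted at a hedron together with one of its fronts.

\section{Counting trees and 2-trees}

In the proof of Theorem \ref{t-main} we may treat (ii) and (iii) together. A permutation of cycle type $\lambda\vdash k+1$ has weight $B_\lambda$, and it is counted once positively and once negatively for each of its $l_1(\lambda)$ fixed points. Thus
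\begin{equation}
\label{e-short}
U=C-\sum_{\lambda\vdash k+1}\bigl(l_1(\lambda)-1\bigr)\frac{B_\lambda}{z_\lambda}.
\end{equation}
For $k=1$ this is Otter's formula
\[
U=C_1(x)-\frac x2\bigl(C_1(x)^2-C_1(x^2)\bigr).
\]
For $k=2$ the partition $(2,1)$ contributes nothing, and we get
\begin{align*}
U&=\frac12\bigl(C_{1,1}(x)+C_2(x)\bigr)-\frac x3\bigl(C_{1,1}(x)^3-C_{1,1}(x^3)\bigr)\\
&=1+x+x^2+2x^3+5x^4+\cdots.
\end{align*}
This formula, and the reduced formulas for $k=3$ and $k=4$ at the end of \cite{gg}, are the first cases of \eqref{e-short}. Their coefficients are the numbers $(l_1(\lambda)-1)/z_\lambda$.

\end{document}
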